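\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cok}{Cok}

\newcommand{\lto}{\longrightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\ups}{\upsilon}
\newcommand{\bu}{\bullet}
\renewcommand{\d}{\partial}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\I}{{\mathcal I}}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\hF}{{\widehat{\mathcal F}}}
\newcommand{\hE}{{\widehat{\mathcal E}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathfrak s}}
\renewcommand{\t}{{\mathfrak t}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
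\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Categorical Bockstein sequences via left exact functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Positselski's theorem on the reduction of an
exact category modulo an element of its graded center and on the
accompanying Bockstein long exact sequences. The reduced category is
realized as an extension-closed subcategory of the abelian category of
left exact functors annihilated by the central element. Each Bockstein
sequence is the Ext sequence of a single short exact sequence of left
exact functors.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Consider two $\Z_l[G]$-lattices $X$ and $Y$, where $G$ is a finite group,
and let $m$ be a power of the prime~$l$. The Bockstein sequence relating
the Ext groups of $X$ and $Y$ to those of $X/mX$ and $Y/mY$ has a two-step
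derivation. One applies $\Ext^*(X,-)$ to the sequence
$$
 0\lto Y\overset{m}{\lto}Y\lto Y/mY\lto0,
$$
and one identifies $\Ext^*_{\Z_l[G]}(X,Y/mY)$ with
$\Ext^*_{\Z/m[G]}(X/mX,Y/mY)$. Neither step can be performed inside the
exact category of lattices, since $Y/mY$ is not a lattice. What can be
done when one is given only an abstract exact category $\F$, with a
natural transformation $\s\colon\Id\to(1)$ in place of~$m$?

Positselski answered this question, first for filtered exact
categories~\cite[Section~4]{Partin} and then in general~\cite{Pos}, with
applications to Artin--Tate motives in view. The main result
of~\cite{Pos} has two parts. One part produces a reduced exact category
$\G=\F/\s$, provided that a suitable background functor
$\pi\colon\F\to\E$ is given. There $\G$ is obtained from a category of
matrix factorizations by factoring out an ideal and inverting a class of
morphisms; the Ore conditions and the exact category axioms are then
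checked directly. The other part is a general Bockstein sequence
involving four exact categories. Its three maps are built by hand in
degree zero and extended to higher degrees from the left and from the
right. The two extensions are shown to agree, and exactness is verified
one term at a time.

We show that the two-step derivation works in general, once $\F$ is
embedded into the abelian category $\hF$ of left exact functors, or
sheaves, on~$\F$. The change of rings becomes an isomorphism
$$
 \Ext^n_\G(\eta X,W)\simeq\Ext^n_\hF(X,\eta_*W),
$$
valid for every exact functor $\eta\colon\F\to\G$ along which admissible
epimorphisms can be lifted (Proposition~\ref{change-of-rings}). The
hypotheses of the four-category theorem say that three such sheaves
$\eta_*W$ form a short exact sequence. So all the maps of the Bockstein
sequence and its exactness are obtained at once
(Theorem~\ref{bockstein}). Of each dual pair of hypotheses
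in~\cite{Pos}, only one is used.

The reduced category is found in the same place
(Theorem~\ref{reduction}). The reduction of an object $Y$ is the quotient
sheaf $Y/\s Y(-1)$, and $\G$ is the full subcategory of $\hF$ formed by
the cokernels of matrix factorizations that become exact in~$\E$. A
horseshoe argument shows that $\G$ is closed under extensions among the
sheaves annihilated by~$\s$, which makes it an exact category. We obtain
all three Bockstein sequences of~\cite[Section~2]{Pos}, and check that
our category and our maps are the same as the original ones. The study
of the dependence on~$\pi$ and the motivic applications
\cite[Subsection~2.7 and Section~3]{Pos} are not revisited.

The proofs rely on the Gabriel--Quillen embedding theorem and the basic
properties of Yoneda Ext; no result of~\cite{Pos} or
\cite[Section~4]{Partin} is assumed. Several ideas are borrowed, however.
The class of factorizations that we use, and the device of adding a
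trivial factorization in Proposition~\ref{conservative}(a), are
Positselski's. So are, in substance,
Proposition~\ref{change-of-rings}(c), its use in proving
multiplicativity, and the easy verifications of the conditions~(III--IV)
in Corollary~\ref{second} and of~(III) in Corollary~\ref{third}.
Comparing Ext groups by effaceability is Grothendieck's
method~\cite{Gro}; see~\cite[Proposition~2.14]{LV} for a similar
application, and~\cite{KL,LLS} for other uses of sheaves on exact
categories. Our lifting condition is a form of cocontinuity of a functor
between sites~\cite[Expos\'e~III]{SGA}. The passage from a matrix
factorization to its cokernel goes back to Eisenbud~\cite{Eis}. Frank and
Schulze~\cite{FS} study it inside a given ambient exact category,
assuming enough projectives, and they also work with the subcategory of
objects annihilated by the central element.

\setcounter{section}{-1}
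\section{Preliminaries}

\setcounter{subsection}{-1}
\subsection{Notation and terminology}
Exact categories are those of Quillen~\cite{Bueh}. They are small with
respect to some universe, and no form of idempotent completeness is
assumed. A complex, possibly unbounded, is \emph{exact} if it is spliced
from short exact sequences. An exact functor is
\emph{exact-conservative} if it reflects admissible monomorphisms,
admissible epimorphisms, and exactness of complexes. For bounded
complexes, the third requirement follows from the first two by induction
on the length.

A \emph{twist functor} is an exact autoequivalence $X\mapsto X(1)$. When
a functor $\eta$ commutes with the twists, we identify $\eta(X(1))$ with
$(\eta X)(1)$. Natural transformations $\s\colon\eta\to\eta(1)$ are always
required to satisfy $\s_{X(1)}=\s_X(1)$. A morphism $\eta X\to\eta Y$ is
\emph{divisible by}~$\s$ if it equals $\s\,\eta(g)$ for some
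$g\colon X\to Y(-1)$. This applies in particular to $\eta=\Id$.

\subsection{Yoneda products}
Ext groups are those of Yoneda~\cite{Yon}, and products are given by
splicing. Exact functors preserve products. A short exact sequence gives
a long exact sequence of Ext groups in either argument, with the
connecting map given by the product with its class. The next lemma is
classical.

\begin{lem} \label{signs}
Let $a\in\Ext^i_\F(Y,V)$, and let all the functors below be exact
functors from $\F$ to an abelian category.

\textup{(a)} For a natural transformation $\alpha\colon\Phi\to\Psi$, one
has $\alpha_V\Phi(a)=\Psi(a)\alpha_Y$.

\textup{(b)} For an exact sequence $0\to\Phi'\to\Phi\to\Phi''\to0$ with
classes $\delta_Y\in\Ext^1(\Phi''Y,\Phi'Y)$, one has
$\delta_V\Phi''(a)=(-1)^i\Phi'(a)\delta_Y$.
\end{lem}

\begin{proof}
Part~(a), and part~(b) for $i=0$, express the existence of a morphism of
extensions. By multiplicativity, it remains to consider~(b) when $a$ is
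the class of $0\to V\to Z\to Y\to0$. The sequence
$$
 0\lto\Phi'V\lto\Phi V\oplus\Phi'Z\lto\Phi Z\lto\Phi''Y\lto0,
$$
in which the first map has the signs $(+,-)$, is exact. The two
projections of the direct sum extend to morphisms from this sequence to
the splices representing $\delta_V\Phi''(a)$ and $\Phi'(a)\delta_Y$. Both
are the identity on $\Phi''Y$, while on $\Phi'V$ they are $+1$ and~$-1$.
\end{proof}

\subsection{Sheaves}
A \emph{sheaf} on an exact category $\F$ is an additive contravariant
functor $M$ to abelian groups that takes every short exact sequence
$0\to K\to X'\to X\to0$ to an exact sequence
$0\to M(X)\to M(X')\to M(K)$. The category of sheaves is denoted
by~$\hF$. A section $x\in M(X)$ has a property \emph{locally} if its
pullback along some admissible epimorphism $X'\to X$ has this property.

\begin{thm}[Gabriel--Quillen; see {\cite[A.7]{TT}, \cite[Appendix~A]{Bueh}}]
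\label{embedding}
The category $\hF$ is abelian. Kernels in it are computed objectwise, and
the image of a morphism $M\to N$ consists of the sections of $N$ that
locally lift to~$M$. The Yoneda functor $\F\to\hF$ is fully faithful, it
preserves and reflects short exact sequences, and its essential image is
closed under extensions.
\end{thm}

We regard $\F$ as a subcategory of $\hF$, so that $M(X)=\Hom(X,M)$.

\begin{lem} \label{complexes}
Consider complexes in an exact category $\E$.

\textup{(a)} If $0\to A\to B\to C\to0$ is termwise exact and $A$, $C$ are
exact, then $B$ is exact, and the objects of cocycles form short exact
sequences.

\textup{(b)} If a morphism $f\colon B\to C$ of exact complexes is an
admissible epimorphism on all the objects of cocycles, then it is a
termwise admissible epimorphism with an exact kernel. The same holds for
admissible monomorphisms and cokernels.
\end{lem}

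\begin{proof}
A complex in $\E$ is exact if and only if it is acyclic in $\hE$ and its
cocycles $Z^n$ lie in~$\E$. In~(a), the cohomology sequence in $\hE$ shows
that $B$ is acyclic and $Z^nB$ is an extension of $Z^nC$ by $Z^nA$.
In~(b), the snake lemma shows that $f^n$ is an epimorphism in $\hE$ whose
kernel is an extension of $\ker Z^{n+1}f$ by $\ker Z^nf$. It remains to
recall that $\E$ is closed under extensions. The last assertion is dual.
\end{proof}

\subsection{Change of rings}
We use the following two conditions on an exact functor
$\eta\colon\F\to\G$, with the labels that they have in~\cite{Pos}.
\begin{itemize}
\item[(i$'$)] For every admissible epimorphism $T\to\eta X$ in $\G$,
there is an admissible epimorphism $p\colon X'\to X$ in $\F$ such that
$\eta(p)$ factors through $T\to\eta X$.
\item[(ii$'$)] For every morphism $f\colon\eta X\to\eta Y$, there are an
admissible epimorphism $p\colon X'\to X$ and a morphism
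$g\colon X'\to Y$ such that $f\eta(p)=\eta(g)$.
\end{itemize}
An object $W\in\G$ defines a sheaf $\eta_*W=\Hom_\G(\eta(-),W)$ on~$\F$.
The action of $\eta$ on morphisms gives natural maps
$u_Y\colon Y\to\eta_*\eta Y$. Condition~(ii$'$) says precisely that all
the maps $u_Y$ are epimorphisms of sheaves.

\begin{prop} \label{change-of-rings}
Assume that $\eta$ satisfies~\textup{(i$'$)}. Let $X\in\F$, $W\in\G$, and
$n\ge0$.

\textup{(a)} The functor $\eta_*\colon\G\to\hF$ is exact.

\textup{(b)} The formula $\theta(z)=\eta_*(z)u_X$ defines an isomorphism
$$
 \theta\colon\Ext^n_\G(\eta X,W)\lto\Ext^n_\hF(X,\eta_*W).
$$
One has $\theta(w\,z\,\eta(b))=\eta_*(w)\,\theta(z)\,b$ for all composable
Ext classes $w$, $z$ in $\G$ and $b$ in~$\F$.

\textup{(c)} Every $z\in\Ext^n_\G(\eta X,W)$ has the form $g\,\eta(b)$
with $b\in\Ext^n_\F(X,X_1)$ and $g\colon\eta X_1\to W$.
\end{prop}

\begin{proof}
(a) Left exactness is clear. To lift a section $\eta X\to W$ locally
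along an admissible epimorphism $W'\to W$, apply~(i$'$) to
$W'\times_W\eta X\to\eta X$.

(b) The product formula follows from Lemma~\ref{signs}(a) applied to~$u$.
For $n=0$, the map $\theta$ is bijective by Yoneda's lemma. Let $n\ge1$,
and denote the source and the target of $\theta$ by $T^n(X)$
and~$S^n(X)$.

Every element of either group is annihilated by some admissible
epimorphism $p\colon X'\to X$. Indeed, represent the element by an
extension, and choose $p$ so that $\eta(p)$, respectively~$p$, factors
through the last arrow of this extension. This is possible by~(i$'$),
respectively by Theorem~\ref{embedding}.

Now fix $p$, and let $K$ be its kernel. The long exact sequence
identifies
$$
 \ker\bigl(T^n(X)\to T^n(X')\bigr)\simeq
 \operatorname{coker}\bigl(T^{n-1}(X')\to T^{n-1}(K)\bigr),
$$
and similarly for~$S^n$. By the product formula, $\theta$ respects these
identifications. By induction on~$n$, it maps the kernel of $T^n(p)$
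bijectively onto the kernel of $S^n(p)$. As $p$ varies, these kernels
exhaust $T^n(X)$ and $S^n(X)$, so $\theta$ is bijective.

(c) For $n\ge1$, we have just seen that $z=z'\eta(e)$, where $e$ is the
class of a sequence $0\to K\to X'\to X\to0$ and $z'\in T^{n-1}(K)$. Use
induction on~$n$.
\end{proof}

\section{The Bockstein Sequence}

\subsection{Posing the problem} \label{posing}
The data consist of four exact categories with twist functors, three
exact functors
$$
 \eta_\t\colon\F\to\F_\t,\qquad\eta_{\s\t}\colon\F\to\F_{\s\t},\qquad
 \eta_\s\colon\F\to\F_\s
$$
commuting with the twists, and a natural transformation
$\s\colon\eta_{\s\t}\to\eta_{\s\t}(1)$. We impose two conditions, for all
morphisms $f\colon X\to Y$ in~$\F$:
\begin{itemize}
\item[(III)] $\eta_\t(f)=0$ if and only if $\s\,\eta_{\s\t}(f)=0$;
\item[(IV)] $\eta_\s(f)=0$ if and only if $\eta_{\s\t}(fp)$ is divisible
by~$\s$ for some admissible epimorphism $p\colon X'\to X$.
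\end{itemize}
The following theorem is proved in~\cite[Section~1]{Pos} under the
additional assumption of the conditions dual to (i$'$), (ii$'$),
and~(IV).

\begin{thm} \label{bockstein}
Assume \textup{(III--IV)}, and let the three functors satisfy
\textup{(i$'$)} and~\textup{(ii$'$)}. Then for all $X$, $Y\in\F$ there is
a long exact sequence
\begin{multline*}
 \dotsb\lto\Ext^n_{\F_\t}(\eta_\t X,\eta_\t Y(-1))
 \overset{\s_*}{\lto}\Ext^n_{\F_{\s\t}}(\eta_{\s\t}X,\eta_{\s\t}Y)\\
 \overset{r}{\lto}\Ext^n_{\F_\s}(\eta_\s X,\eta_\s Y)
 \overset{\d}{\lto}\Ext^{n+1}_{\F_\t}(\eta_\t X,\eta_\t Y(-1))\lto\dotsb,
\end{multline*}
beginning with $0\to\Hom_{\F_\t}(\eta_\t X,\eta_\t Y(-1))$. For Ext
classes $a$, $b$ in $\F$, with $a$ of degree~$i$, the following equations
hold whenever the products are defined:
\begin{itemize}
\item[(a)] $r(\eta_{\s\t}(a))=\eta_\s(a)$ and $r(xy)=r(x)r(y)$;
\item[(b)] $\s_*(\id_{\eta_\t X})=\s_X$ and
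$\s_*\bigl(\eta_\t(a)(-1)\,z\,\eta_\t(b)\bigr)=
\eta_{\s\t}(a)\,\s_*(z)\,\eta_{\s\t}(b)$;
\item[(c)] $\d\bigl(\eta_\s(a)\,z\,\eta_\s(b)\bigr)=
(-1)^i\,\eta_\t(a)(-1)\,\d(z)\,\eta_\t(b)$.
\end{itemize}
\end{thm}

The three-category sequence of~\cite[Subsection~1.1]{Pos} is the case
$\eta_{\s\t}=\Id$. The two-category sequence
of~\cite[Subsection~1.0]{Pos} is the case $\eta_\t=\eta_{\s\t}=\Id$. In
the latter case, $r$ is induced by $\eta_\s$ and $\s_*$ is the
multiplication by~$\s$, in view of (a) and~(b). Moreover, (III) then says
that the morphisms $\s_X$ are monic, and (IV) holds whenever $\eta_\s$
annihilates exactly the morphisms divisible by~$\s$.

\subsection{The short exact sequence}
For $\bu=\t$, $\s\t$, or $\s$, put $\Phi_\bu=\eta_{\bu*}\eta_\bu$. These
are exact functors $\F\to\hF$ by Proposition~\ref{change-of-rings}(a).
They come with natural maps $u^\bu\colon Y\to\Phi_\bu Y$, which are
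epimorphisms by~(ii$'$). Let $\sigma\colon Y(-1)\to\Phi_{\s\t}Y$ be the
map taking a section $g\colon X\to Y(-1)$ to $\s\,\eta_{\s\t}(g)$.

\begin{lem} \label{short}
There is an exact sequence of sheaves, natural in $Y\in\F$,
\begin{equation} \label{ses}
 0\lto\Phi_\t(Y(-1))\overset{\iota}{\lto}\Phi_{\s\t}Y
 \overset{\rho}{\lto}\Phi_\s Y\lto0,
\end{equation}
in which $\iota u^\t=\sigma$ and $\rho u^{\s\t}=u^\s$.
\end{lem}

\begin{proof}
By~(III), the maps $u^\t$ and $\sigma$ have the same kernel in $Y(-1)$.
Since $u^\t$ is an epimorphism, this identifies $\Phi_\t(Y(-1))$ with the
image of~$\sigma$. By~(IV), the kernel of $u^\s$ is the preimage of this
image under~$u^{\s\t}$. Since $u^\s$ and $u^{\s\t}$ are epimorphisms, this
identifies $\Phi_\s Y$ with the cokernel of~$\sigma$.
\end{proof}

\subsection{The long exact sequence}

\begin{proof}[Proof of Theorem~\ref{bockstein}]
Apply $\Ext^*_\hF(X,-)$ to~\eqref{ses} and identify the terms by
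Proposition~\ref{change-of-rings}(b). This is the required exact
sequence. Denoting the class of~\eqref{ses} by~$\delta$, we have
$$
 \theta(\s_*z)=\iota\,\theta(z),\qquad\theta(rz)=\rho\,\theta(z),\qquad
 \theta(\d z)=\delta\,\theta(z).
$$
For each of the three functors, $\theta(\id)=u$ and
$\theta(\eta(a)z\eta(b))=\Phi(a)\theta(z)b$. So Lemma~\ref{signs} and the
two equations of Lemma~\ref{short} give (b) and~(c), together with
\begin{equation} \label{linear}
 r(\id)=\id,\qquad
 r\bigl(\eta_{\s\t}(a)\,z\,\eta_{\s\t}(b)\bigr)=
 \eta_\s(a)\,r(z)\,\eta_\s(b).
\end{equation}

It remains to deduce that $r(xy)=r(x)r(y)$. If $x$ and $y$ are morphisms,
write $y\,\eta_{\s\t}(p)=\eta_{\s\t}(g)$ as in~(ii$'$). Then
$$
 r(xy)\eta_\s(p)=r(x)\eta_\s(g)=r(x)r(y)\eta_\s(p)
$$
by~\eqref{linear}, and $\eta_\s(p)$ is epic. By
Proposition~\ref{change-of-rings}(c) and~\eqref{linear}, the equation
extends to the case when $x$ is a morphism and $y$ is arbitrary. Finally,
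write an arbitrary $x$ as $f\eta_{\s\t}(a)$ with a morphism~$f$. Then
$$
 r(xy)=r(f)\,r(\eta_{\s\t}(a)y)=r(f)\,\eta_\s(a)\,r(y)=r(x)r(y).
 \qedhere
$$
\end{proof}

\begin{rem}
These are the same maps as in~\cite{Pos}. Indeed, by~(ii$'$) and
Proposition~\ref{change-of-rings}(c), the equations (a--c) determine
$\s_*$ and $r$, and they determine $\d$ from its degree zero component.
To compute the latter on a morphism~$z$, write $z\eta_\s(p)=\eta_\s(g)$
as in~(ii$'$). Let $k\colon K\to X'$ be the kernel of~$p$, and let $e$ be
the class of $0\to K\to X'\to X\to0$. Then $\eta_{\s\t}(gk)=\s_*(w)$ for
a unique~$w$, and $(\theta(w),u^{\s\t}g,\theta(z))$ is a morphism from
this sequence to~\eqref{ses}. Hence $\d(z)=w\,\eta_\t(e)$, which is the
definition in~\cite[Subsection~1.6]{Pos}.
\end{rem}

\section{The Cokernel Construction}

\subsection{Posing the problem}
Now let $\pi\colon\F\to\E$ be an exact functor commuting with the twists,
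and let $\s\colon\Id_\F\to(1)$ be a natural transformation. The
hypotheses of~\cite[Subsection~2.1]{Pos} are:
\begin{itemize}
\item[(v)] $\pi$ is exact-conservative;
\item[(vi)] $\pi(\s_X)=0$ for all $X\in\F$;
\item[(vii)] if $\pi(f)=0$, then $f$ is divisible by~$\s$;
\item[(viii)] all the morphisms $\s_X$ are monic and epic.
\end{itemize}

\begin{thm} \label{reduction}
Under the assumptions \textup{(v--viii)}, there are an exact category
$\G$ with a twist functor and exact-conservative functors
$\gamma\colon\F\to\G$ and $\eps\colon\G\to\E$, commuting with the twists,
such that $\eps\gamma=\pi$, the functor $\eps$ is faithful, and
$\gamma(\s_X)=0$ for all~$X$. For all $X$, $Y\in\F$ there is a long exact
sequence
\begin{multline*}
 0\lto\Hom_\F(X,Y(-1))\lto\dotsb\lto\Ext^n_\F(X,Y(-1))
 \overset{\s}{\lto}\Ext^n_\F(X,Y)\\
 \overset{\gamma}{\lto}\Ext^n_\G(\gamma X,\gamma Y)
 \overset{\d}{\lto}\Ext^{n+1}_\F(X,Y(-1))\lto\dotsb,
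\end{multline*}
where $\d(\gamma(a)z\gamma(b))=(-1)^i\,a(-1)\,\d(z)\,b$ for Ext classes
$a$, $b$ in $\F$ with $a$ of degree~$i$.
\end{thm}

The proof occupies Subsections~\ref{factorizations}--\ref{first}.

\subsection{Matrix factorizations} \label{factorizations}
The twist and the transformation $\s$ extend to sheaves: put
$M(1)(X)=M(X(-1))$, and let $\s_M\colon M\to M(1)$ be the pullback along
$\s_{X(-1)}$. Let $\A\subset\hF$ be the full subcategory of sheaves with
$\s_M=0$. It is closed under subobjects, quotients, and finite direct
sums, so it is an abelian subcategory.

A \emph{factorization} $P$ is a pair of morphisms $a\colon P_1\to P_0$
and $b\colon P_0\to P_1(1)$ in $\F$ with $ba=\s$ and $a(1)b=\s$. Both $a$
and $b$ are monic by~(viii), and the sheaf $\Cok P=P_0/P_1$ lies in~$\A$.
Conversely, if $a$ is a monic morphism in $\F$ whose cokernel sheaf lies
in $\A$, then there is a unique $b$ with $a(1)b=\s$, and $ba=\s$ follows
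by cancelling~$a(1)$. For the same reason, morphisms commuting with the
maps $a$ also commute with the maps~$b$. So we may treat factorizations
as two-term complexes $P_1\to P_0$.

By~(vi), a factorization gives a complex
$$
 \pi P=\bigl(\dotsb\lto\pi P_0(-1)\lto\pi P_1\lto\pi P_0\lto\pi P_1(1)
 \lto\dotsb\bigr).
$$
Let $\H$ be the category of factorizations for which this complex is
exact in~$\E$. This means that it is spliced from the twists of two short
exact sequences
\begin{equation} \label{two}
 0\to\Omega P\to\pi P_0\to\Delta P\to0,\qquad
 0\to\Delta P(-1)\to\pi P_1\to\Omega P\to0.
\end{equation}
For example, $\H$ contains the \emph{trivial} factorization
$[X]=(\id\colon X\to X)$, with $\Cok[X]=0$, $\Delta[X]=0$, and
$\Omega[X]=\pi X$. It also contains $(\s\colon X(-1)\to X)$, for which
$\Delta=\pi X$.

\begin{lem} \label{extension}
Let $0\to P\to R\to Q\to0$ be a termwise exact sequence of two-term
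complexes of sheaves, with $P$, $Q\in\H$ and $\Cok R\in\A$. Then
$R\in\H$, and the functors $\Cok$ and $\Delta$ take this sequence to
short exact sequences.
\end{lem}

\begin{proof}
The terms of $R$ lie in $\F$ by Theorem~\ref{embedding}. By the snake
lemma, $R_1\to R_0$ is monic and the cokernels form a short exact
sequence. So $R$ is a factorization, and Lemma~\ref{complexes}(a) applies
to $0\to\pi P\to\pi R\to\pi Q\to0$.
\end{proof}

\subsection{Exact category structure}
A \emph{presentation} of a sheaf $M$ is an object $P\in\H$ with an
isomorphism $\Cok P\simeq M$. We define $\G\subset\A$ to be the full
subcategory of sheaves that have a presentation. It is preserved by the
twist.

A presentation $P$ of $M$ can be \emph{refined} along any admissible
epimorphism $P'_0\to P_0$. Namely, let $K$ be the kernel of the latter,
and put $P'_1=\ker(P'_0\to M)$. The sequence $0\to[K]\to P'\to P\to0$ is
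exact, so $P'$ is a presentation of $M$ by Lemma~\ref{extension}.

\begin{lem} \label{lifting}
\textup{(a)} Let $P$ and $Q$ be presentations of $M$ and $N$. Every
morphism $M\to N$ is induced by a morphism $P'\to Q$, for some refinement
$P'$ of~$P$.

\textup{(b)} Every exact sequence $0\to L\to M\to N\to0$ in $\A$ with
$L$, $N\in\G$ is induced by a termwise exact sequence
$0\to P\to R\to Q\to0$ in~$\H$.
\end{lem}

\begin{proof}
(a) The section $P_0\to M\to N$ lifts to $Q_0$ locally, that is, after a
refinement.

(b) Take presentations $P$ of $L$ and $Q$ of $N$, and refine $Q$ so that
$Q_0\to N$ lifts to~$M$. Then $R_0=P_0\oplus Q_0$ maps onto~$M$. Let
$R_1$ be the kernel of this map. The snake lemma shows that
$0\to P\to R\to Q\to0$ is exact, and $R\in\H$ by Lemma~\ref{extension}.
\end{proof}

By part~(b), $\G$ is closed under extensions in the abelian
category~$\A$. Hence it is an exact category. Define
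$\gamma\colon\F\to\G$ by
$$
 \gamma X=\Cok\bigl(\s\colon X(-1)\to X\bigr).
$$
This functor commutes with the twists and is exact by
Lemma~\ref{extension}. It annihilates exactly the morphisms divisible
by~$\s$, since the kernel of $Y\to\gamma Y$ is $Y(-1)$.

To define $\eps$, observe that for $P\in\H$ and $E\in\E$ we have
$$
 \Hom_\hF(\Cok P,\pi_*E)=\{x\colon\pi P_0\to E\mid x\,\pi(a)=0\}
 =\Hom_\E(\Delta P,E).
$$
So, for $M\in\G$, the functor $E\mapsto\Hom_\hF(M,\pi_*E)$ is
corepresented by an object $\eps M\in\E$. This defines a functor
$\eps\colon\G\to\E$ commuting with the twists, with
$\eps\circ\Cok=\Delta$ and therefore $\eps\gamma=\pi$.

\begin{lem}
The functor $\eps$ is exact and faithful.
\end{lem}

\begin{proof}
Exactness follows from Lemmas~\ref{lifting}(b) and~\ref{extension}. For
faithfulness, it suffices to show that the natural map
$M\to\pi_*\eps M$ is monic. Let $P$ be a presentation of $M$, and let
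$f\colon X\to P_0$ be a section annihilated by $P_0\to\pi_*\Delta P$.
Then $\pi(bf)=0$. By~(vii), $bf=\s g=bag$ for some $g\colon X\to P_1$,
and so $f=ag$. Thus the kernel of $P_0\to\pi_*\eps M$ is~$P_1$.
\end{proof}

\subsection{Exact-conservativity}
This is the only part of the proof where (v) is used. Each assertion
below needs only the corresponding property of~$\pi$.

\begin{prop} \label{conservative}
\textup{(a)} The functor $\eps$ reflects admissible epimorphisms and
admissible monomorphisms.

\textup{(b)} The functor $\eps$ reflects exactness of arbitrary
complexes.
\end{prop}

\begin{proof}
(a) Let $f\colon M\to N$ be induced by a morphism of presentations
$g\colon P\to Q$, and suppose that $\eps(f)=\Delta(g)$ is an admissible
epimorphism. Replace $P$ by $P\oplus[Q_1]$, using the morphism
$(\id,a)\colon[Q_1]\to Q$. This does not change~$f$. Now $\Omega(g)$ is an
admissible epimorphism too, because its restriction to the direct summand
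$\pi Q_1$ is one. By Lemma~\ref{complexes}(b), the map $\pi P\to\pi Q$ is
a termwise admissible epimorphism with an exact kernel. By~(v), $g$ is a
termwise admissible epimorphism. Its kernel $R$ inherits the maps $a$ and
$b$, and so belongs to~$\H$. Lemma~\ref{extension} gives the exact
sequence $0\to\Cok R\to M\to N\to0$.

If $\eps(f)$ is an admissible monomorphism, replace $Q$ by $Q\oplus[P_0]$,
using $(a,\id)\colon P\to[P_0]$. Then $\Omega(g)$ is an admissible
monomorphism, because its component $\Omega P\to\pi P_0$ is one. The same
argument applies, with the cokernel of $g$ in place of the kernel.

(b) Only unbounded complexes need a further argument. Let $M^\bu$ be a
complex in $\G$ such that $E^\bu=\eps M^\bu$ is exact, and choose
presentations $P^n$ of~$M^n$. Let $R_0^\bu$ be the split exact complex
with $R_0^n=P_0^n\oplus P_0^{n-1}$ and $d(x,y)=(0,x)$. The maps
$P_0^n\to M^n$ extend to an epimorphism of complexes $R_0^\bu\to M^\bu$;
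let $R_1^\bu$ be its kernel. Then $R^n=(R^n_1\to R^n_0)$ is an extension
of $[P_0^{n-1}]$ by $P^n$, so it is a presentation of $M^n$ by
Lemma~\ref{extension}. The sequences~\eqref{two} become termwise exact
sequences of complexes
\begin{equation} \label{two-complexes}
 0\to\Omega R^\bu\to\pi R_0^\bu\to E^\bu\to0,\qquad
 0\to E^\bu(-1)\to\pi R_1^\bu\to\Omega R^\bu\to0.
\end{equation}
On the cocycles, $\pi R_0^\bu\to E^\bu$ induces the admissible
epimorphisms $\pi P_0^{n-1}\to E^{n-1}\to Z^nE$. By the two parts of
Lemma~\ref{complexes}, the complexes $\Omega R^\bu$ and $\pi R_1^\bu$ are
exact, and~\eqref{two-complexes} stays exact upon passing to cocycles.
By~(v), the complex $R_1^\bu$ is exact. The cocycles
of~\eqref{two-complexes} are now the sequences~\eqref{two} for the
factorizations $Z^n=(Z^nR_1\to Z^nR_0)$, which therefore belong to~$\H$.
Applying $\Cok$ to the sequences $0\to Z^n\to R^n\to Z^{n+1}\to0$, we
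obtain short exact sequences in $\G$ whose splice is~$M^\bu$.
\end{proof}

Since $\eps$ is exact and $\eps\gamma=\pi$ is exact-conservative,
$\gamma$ is exact-conservative as well.

\subsection{The first Bockstein sequence} \label{first}
Every $M\in\G$ is annihilated by~$\s$, so
\begin{equation} \label{sections}
 \Hom_\G(\gamma X,M)=M(X)\qquad\text{for all $X\in\F$}.
\end{equation}
In other words, $\gamma_*$ is the inclusion $\G\subset\hF$. An admissible
epimorphism $T\to\gamma X$ is an epimorphism of sheaves, so the section
$X\to\gamma X$ locally lifts to~$T$. This is the condition~(i$'$)
for~$\gamma$. The condition~(ii$'$) holds because $Y\to\gamma Y$ is an
epimorphism.

We can therefore apply Theorem~\ref{bockstein} with
$\eta_\t=\eta_{\s\t}=\Id$ and $\eta_\s=\gamma$, as explained at the end
of Subsection~\ref{posing}. This completes the proof of
Theorem~\ref{reduction}. The sequence~\eqref{ses} in this case is simply
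$$
 0\lto Y(-1)\overset{\s}{\lto}Y\lto\gamma Y\lto0.
$$

\subsection{Comparison with the localization}
Let $\I$ be the ideal of morphisms in $\H$ annihilated by $\Delta$, and
let $\S$ be the class of morphisms inverted by~$\Delta$. The reduction is
defined in~\cite{Pos} as $(\H/\I)[\S^{-1}]$, a short sequence being exact
when its image in $\E$ is exact. The next proposition serves only to
identify the two constructions.

\begin{prop}
The functor $\Cok$ induces an equivalence of exact categories
$(\H/\I)[\S^{-1}]\simeq\G$, compatible with $\gamma$, $\eps$, and the
twists.
\end{prop}

\begin{proof}
As $\eps$ is faithful and conservative, $\Cok$ annihilates exactly $\I$
and inverts exactly~$\S$. The induced functor is essentially surjective
by definition, and full by Lemma~\ref{lifting}(a). Given $g\colon P\to Q$
and $q\colon Q'\to Q$ with $q\in\S$, apply the same lemma to
$\Cok(q)^{-1}\Cok(g)$. It provides $p\in\S$ and $g'$ with $gp=qg'$
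modulo~$\I$. Hence all morphisms in the localization are right fractions,
and any two parallel ones have a common denominator. Since $\Cok$ is
faithful on $\H/\I$, the induced functor is faithful. Both exact
structures are detected in~$\E$, and the compatibilities hold by
construction.
\end{proof}

The localization is a self-dual construction. Passing to the opposite
categories, we see that $\gamma$ also satisfies the duals of (i$'$)
and~(ii$'$).

\subsection{The second Bockstein sequence} \label{second-setting}
Suppose that $\F$ has two commuting twist functors $(1)$ and~$\{1\}$. Let
$\s\colon\Id\to(1)$ and $\t\colon\Id\to\{1\}$ commute with both twists and
satisfy~(viii). For $\bu=\s$, $\t$, or $\s\t$, let
$\pi_\bu\colon\F\to\E_\bu$ be an exact functor commuting with both twists
and satisfying (v--vii) for the transformation~$\bu$. We get three
reductions $\G_\bu\subset\hF$ with functors $\gamma_\bu$ and~$\eps_\bu$.
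Both twists preserve these subcategories. The transformation $\s$ of
sheaves restricts to $\G_{\s\t}$, and
$\s_{\gamma_{\s\t}X}=\gamma_{\s\t}(\s_X)$.

\begin{cor} \label{second}
For all $X$, $Y\in\F$ there is a long exact sequence
\begin{multline*}
 \dotsb\lto\Ext^n_{\G_\t}(\gamma_\t X,\gamma_\t Y(-1))\lto
 \Ext^n_{\G_{\s\t}}(\gamma_{\s\t}X,\gamma_{\s\t}Y)\\
 \lto\Ext^n_{\G_\s}(\gamma_\s X,\gamma_\s Y)\lto
 \Ext^{n+1}_{\G_\t}(\gamma_\t X,\gamma_\t Y(-1))\lto\dotsb
\end{multline*}
with all the properties listed in Theorem~\ref{bockstein}.
\end{cor}

\begin{proof}
The three functors satisfy (i$'$) and (ii$'$) by Subsection~\ref{first}.
Condition~(III) says that $f$ is divisible by $\t$ if and only if $\s f$
is divisible by~$\s\t$. This holds because $\s$ is monic. As for~(IV), if
$\gamma_\s(f)=0$, then $f$ itself is divisible by~$\s$. Conversely, if
$\gamma_{\s\t}(fp)=\gamma_{\s\t}(\s g)$, then $fp-\s g$ is divisible by
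$\s\t$. So $\gamma_\s(fp)=0$, and $\gamma_\s(f)=0$ because $\gamma_\s(p)$
is epic.
\end{proof}

\subsection{The third Bockstein sequence}
We keep the setting of Subsection~\ref{second-setting} and add the
following assumptions from~\cite[Subsection~2.9]{Pos}. There are exact
functors $\eta_\s\colon\G_{\s\t}\to\G_\s$,
\ $\eta_\t\colon\G_{\s\t}\to\G_\t$, and
$\ups_\t\colon\E_{\s\t}\to\E_\t$, commuting with the twists, such that
$$
 \eta_\s\gamma_{\s\t}=\gamma_\s,\qquad\eta_\t\gamma_{\s\t}=\gamma_\t,
 \qquad\eps_\t\eta_\t=\ups_\t\eps_{\s\t}.
$$
There is also a transformation $\s\colon\Id\to(1)$ on $\E_{\s\t}$,
agreeing with the one on $\F$ via $\pi_{\s\t}$, which annihilates the
same morphisms as the functor $\ups_\t$ does.

\begin{cor} \label{third}
For all $M$, $N\in\G_{\s\t}$ there is a long exact sequence
\begin{multline*}
 \dotsb\lto\Ext^n_{\G_\t}(\eta_\t M,\eta_\t N(-1))\lto
 \Ext^n_{\G_{\s\t}}(M,N)\\
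 \lto\Ext^n_{\G_\s}(\eta_\s M,\eta_\s N)\lto
 \Ext^{n+1}_{\G_\t}(\eta_\t M,\eta_\t N(-1))\lto\dotsb
\end{multline*}
with all the properties listed in Theorem~\ref{bockstein}.
\end{cor}

\begin{proof}
We check the hypotheses of that theorem, with $\G_{\s\t}$ in the role of
$\F$ and $\eta_{\s\t}=\Id$. Write $\gamma=\gamma_{\s\t}$ and
$\eps=\eps_{\s\t}$, and choose a presentation $Q$ of~$N$. By~\eqref{two}
and Proposition~\ref{conservative}(a), the maps
$q\colon\gamma Q_0\to N$ and $\gamma Q_1\to\ker q$ are admissible
epimorphisms. In the same way, there is an admissible epimorphism
$p\colon\gamma U\to M$. We may \emph{refine} it by composing with the
image of any admissible epimorphism $U'\to U$.

Let $\eta$ be $\eta_\s$ or $\eta_\t$. By~\eqref{sections}, morphisms from
$\eta\gamma U$ are sections over~$U$, so they lift along any epimorphism
of sheaves after a refinement. Lifting $\eta(p)$ along a given admissible
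epimorphism $T\to\eta M$ proves~(i$'$). Given $h\colon\eta M\to\eta N$,
lift $h\eta(p)$ along the epimorphism $Q_0\to\eta\gamma Q_0\to\eta N$ to
a morphism $g\colon U\to Q_0$. Then $h\eta(p)=\eta(q\gamma(g))$, which
proves~(ii$'$).

Composing with the epimorphism $\eps(q)$ shows that
$\eps(\s_N)=\s_{\eps N}$. Since $\eps$ and $\eps_\t$ are faithful, for
$f\colon M\to N$ we get
$$
 \eta_\t(f)=0\iff\ups_\t\eps(f)=0\iff\s\,\eps(f)=0\iff\s f=0.
$$
This is~(III).

Composing with $\eta_\s(q)$ shows that $\eta_\s(\s_N)=0$, which gives the
``if'' part of~(IV). For the converse, the exact sequence
$\gamma_\s Q_1\to\gamma_\s Q_0\to\eta_\s N\to0$ identifies $\eta_\s N$
with the sheaf $Q_0/(Q_1+\s Q_0(-1))$. Refine $p$ so that
$fp=q\gamma(g)$ for some $g\colon U\to Q_0$. If $\eta_\s(f)=0$, then
after a further refinement $g=ag_1+\s g_0$. Therefore
$fp=q\gamma(\s g_0)$ is divisible by~$\s$.
\end{proof}

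\end{document}
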